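\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\Dfc}{\mathsf{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\seq}{\subseteq}
\newcommand{\stm}{\setminus}

\newtheorem{claim}{Claim}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title[Small doubling under generic restrictions]%
  {Small doubling \\ under generic restrictions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip=16pt

\begin{abstract}
Let $A$ be a set of $n$ integers. For each element of $A$, forbid adding to
it at most $s$ arbitrarily chosen elements of $A$, and let $S$ be the set of
the remaining sums. We prove that if $|S|<3n-Cs$, with an absolute constant
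$C$, then $A$ lies in an arithmetic progression with at most
$|S|-n+O(s\log(2n/s))$ terms.

Both error terms are of the right order of magnitude, uniformly in $n$ and
$s$. In particular, the Freiman--Lev estimate for sums of distinct elements
does not extend to sums restricted by an arbitrary matching, and the largest
amount by which it can fail is of order $\log n$.
\end{abstract}

\maketitle

\section{Introduction and summary of results}\label{s:intro}

Given a subset $A$ of an abelian group and a set $\cR\seq A\times A$ of
forbidden pairs, write
  $$ 2A:=\{a+b\colon a,b\in A\},\qquad
     2_\cR A:=\{a+b\colon a,b\in A,\ (a,b)\notin\cR\}. $$
We say that $\cR$ has \emph{degree at most $s$} if each element of $A$ is the
first entry of at most $s$ pairs from $\cR$. Throughout, $s$ is a positive
integer, and intervals are intervals of integers. A set $A\seq[0,l]$, where
$l\ge1$, is \emph{normalized of length $l$} if $0,l\in A$ and $\gcd(A)=1$.

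By Freiman's $(3n-3)$-theorem~\cite{f}, a normalized $n$-element set of
length $l$ satisfies
\begin{equation}\label{e:freiman}
  |2A|\ge\min\{l+n,\,3n-3\}.
\end{equation}
What remains of this estimate when some pairs are forbidden? For the diagonal
$\cR=\{(a,a)\colon a\in A\}$ the answer was conjectured by Freiman and
Lev~\cite{l1}, established asymptotically by Schoen~\cite{s}, and recently
proved in full by Wang and Tang~\cite{wt}.

The study of \emph{generic} restrictions, where $\cR$ has no algebraic
structure, was initiated by Lev~\cite{l2,l3}. The integer results of
Lev~\cite{l3} and of Shao and Xu~\cite{sx} have the coefficient
$(3+\sqrt5)/2$ in place of $3$. Daza, Huicochea, Martos, and
Trujillo~\cite{dhmt} reached the coefficient $3$ asymptotically. The true
size of the error term for restrictions of given degree has, to our
knowledge, remained unknown, even for degree $1$. It cannot be found from the
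size of $\cR$ alone: if $A$ is an interval, then $sn$ forbidden pairs suffice
to destroy about $\sqrt{sn}$ sums.

Our main result determines the order of this error term.

\begin{theorem}\label{t:structure}
There is an absolute constant $C$ with the following property. Let $A$ be a
set of $n$ integers, and let $\cR\seq A\times A$ have degree at most
$s\le n$. If $|2_\cR A|<3n-Cs$, then $A$ is contained in an arithmetic
progression $P$ with
  $$ |P|-1\le|2_\cR A|-n+Cs\log(2n/s). $$
\end{theorem}

We prove it in the following form, parallel to~\eqref{e:freiman}.

\begin{theorem}\label{t:main}
There is an absolute constant $C$ such that if $A$ is a normalized
$n$-element set of length $l$, and $\cR\seq A\times A$ has degree at most
$s\le n$, then
  $$ |2_\cR A|\ge\min\{l+n-Cs\log(2n/s),\ 3n-Cs\}. $$
\end{theorem}

\begin{remark}
Nothing is assumed about the number of representations of the lost sums. For
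instance, all representations of any one element of $2A$ can be forbidden by
a restriction of degree $1$. The only property of the set $S=2_\cR A$ that we
use is
\begin{equation}\label{e:cover}
  |(a+A)\stm S|\le s,\quad a\in A.
\end{equation}
\end{remark}

The term $Cs$ is easily seen to be necessary.

\begin{example}\label{x:two}
Let $A:=[0,n_1-1]\cup[l-n_2+1,l]$, where $n_1,n_2\ge2s$, $n=n_1+n_2$, and
$l\ge2n$. Then $2A$ is a disjoint union of three intervals, with $3n-3$
elements altogether. Forbid all representations of the $s$ smallest and the
$s$ largest elements of each of the two outer intervals. The resulting
restriction has degree $s$, and $|2_\cR A|=3n-3-4s$.
\end{example}

The logarithm is less expected, since it does not appear for the diagonal.

\begin{theorem}[Lev~\cite{l1}, Wang--Tang~\cite{wt}]\label{t:wt}
If $A$ is a normalized set of length $l$ with $n>7$ elements, and $\cR$ is
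the diagonal, then $|2_\cR A|\ge\min\{l+n-2,\,3n-7\}$.
\end{theorem}

Nor does it appear in Ouyang's theorem~\cite{ou} that, for $p$ a large prime
and $|A|+|B|\le(1-\eps)p$, a sumset in $\Z/p\Z$ restricted by a matching has
at least $|A|+|B|-3$ elements. Nevertheless, it cannot be removed from
Theorems~\ref{t:structure} and~\ref{t:main} for any value of $s$.

\begin{theorem}\label{t:log}
For any $s\ge1$ and $n\ge450s$ there exist a normalized $n$-element set $A$
of length $l\le2n-6$ and a symmetric set $\cR\seq A\times A$ of degree at
most $s$ such that
  $$ |2_\cR A|\le l+n-s\Big\lfloor\log_9\frac{n}{50s}\Big\rfloor. $$
\end{theorem}

As a complement, we show that for long sets Example~\ref{x:two} is exactly
extremal. With $s=1$ this extends the bound $3n-7$ to all restrictions of
degree $1$.

\begin{theorem}\label{t:long}
For any $s\ge1$ and $\eps>0$ there exists $n_0$ with the following property.
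If $A$ is a normalized set with $n\ge n_0$ elements and of length
$l\ge(2+\eps)n$, and $\cR\seq A\times A$ has degree at most $s$, then
$|2_\cR A|\ge3n-3-4s$.
\end{theorem}

We do not determine the best value of $C$, nor do we decide whether the bound
of Theorem~\ref{t:long} holds already for $l\ge2n+Cs\log(2n/s)$.

The proof of Theorem~\ref{t:main} starts with reducing $A$ modulo $l$ in
order to apply Kneser's theorem. This is the method of Lev and
Smeliansky~\cite{ls}, used for restricted sums in~\cite{l1,l3}. We then study
the sets of representations of the lost residues, and show that they are
almost invariant under the differences of other lost residues. This forces
the lost residues with many representations to have many distinct subset
sums, which accounts for the logarithm.

Section~\ref{s:deduct} contains the deduction of Theorem~\ref{t:structure}
and the proofs of Theorems~\ref{t:log} and~\ref{t:long}. Tools valid in any
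abelian group are gathered in Section~\ref{s:general}. The reduction modulo
$l$ and the estimates for the lost residues are in Section~\ref{s:basic}.
Section~\ref{s:periodic} disposes of the sets which are close to periodic
modulo $l$, and Section~\ref{s:proof} completes the proof of
Theorem~\ref{t:main}.

\section{Deduction of Theorem~\ref{t:structure} and proofs of
  Theorems~\ref{t:log} and~\ref{t:long}}\label{s:deduct}

\begin{proof}[Proof of Theorem~\ref{t:structure}]
Let $C\ge3$ be as in Theorem~\ref{t:main}. The assumption implies $n\ge2$, so
an affine map takes $A$ to a normalized set, of length $l$ say. This map
preserves $|2_\cR A|$, and $A$ lies in a progression with $l+1$ terms.
Theorem~\ref{t:main} gives $l\le|2_\cR A|-n+Cs\log(2n/s)$.
\end{proof}

The next proof uses a ternary pattern which Garc\'{\i}a-Marco and
Knauer~\cite{gk} employed to find large induced matchings in Cayley graphs of
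dihedral groups.

\begin{proof}[Proof of Theorem~\ref{t:log}]
Let $d:=\lfloor\log_9(n/(50s))\rfloor\ge1$ and $N:=3^ds$. Let $L$ be a
positive multiple of $3^d$, to be chosen later. For an integer $u$ not
divisible by $3^d$, write $u=3^vu'$ with $3\nmid u'$, and call the residue of
$u'$ modulo $3$ the \emph{type} of $u$. Define
\begin{align*}
  U   &:= \{u\in[1,L]\colon u\text{ has type }1,\text{ or }3^d\mid u\}, \\
  W   &:= \{w\in[1,L]\colon w\text{ has type }2,\text{ or }3^d\mid w\}, \\
  \Xi &:= \{\xi\in[1,N]\colon \xi\equiv3^i\!\!\!\pmod{3^d}
                                      \text{ for some }i\in[0,d-1]\}.
\end{align*}
Then $|U|+|W|=L+3^{-d}L$ and $|\Xi|=sd$.

If $u\in U$ and $0\le i<d$, then $u+3^i$ has type $1$, unless $3^i$ is the
exact power of $3$ dividing $u$. Likewise, if $w\in W$, then $w-3^i$ has type
$2$, unless $3^i$ is the exact power of $3$ dividing $w$. Hence, in the
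congruence
\begin{equation}\label{e:ternary}
  w-u\equiv\xi\pmod{3^d},\qquad u\in U,\ w\in W,\ \xi\in\Xi,
\end{equation}
fixing either $u$ or $w$ leaves at most $s$ possibilities for $\xi$.

Put $M:=2L+2N$, $l:=6M-2N$, $X:=3M-\Xi$, and
  $$ P:=(M+U)\cup(2M-W),\qquad P':=(M+W)\cup(2M-U). $$
Both unions are disjoint and lie in $[M+1,2M-1]$, while $X\seq[2M+2,l-2M]$.
The set
  $$ A':=\{0,l\}\cup P\cup([2M,l-2M]\stm X)\cup(l-P') $$
has $6L+2\cdot3^{-d}L+2N+3-sd$ elements. Choose the least $L$ for which
$|A'|\ge n$. For $L=6\cdot3^dN$ we would have $|A'|\le41\cdot9^ds<n$. Thus
$L>6\cdot3^dN$, and $|A'|-n<6\cdot3^d+2\le8N$. Delete $|A'|-n$ elements of
$P$ from $A'$ to obtain a normalized $n$-element set $A$. Since $l=12L+10N$
and $sd\le N$,
  $$ 2n-l\ge 4\cdot3^{-d}L-6N+6-2sd-16N\ge6. $$

Let $\cR$ consist of all pairs $(a,b)\in A\times A$ with $a+b\in X\cup(X+l)$.
Suppose that $a+b=3M-\xi$ with $\xi\in\Xi$. Since $X$ is disjoint from $A$,
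both $a$ and $b$ are nonzero. Hence both exceed $M$, and so both lie in $P$.
Two elements of $M+U$ add up to at most $3M-2N$, and two elements of $2M-W$
add up to at least $3M+2N$. Therefore $\{a,b\}=\{M+u,2M-w\}$ with $w-u=\xi$.

If $a+b=l+3M-\xi$, then $(l-a)+(l-b)=3M-2N+\xi$, and the same reasoning gives
$\{l-a,l-b\}=\{M+w,2M-u\}$ with $w-u=\xi-2N$. In both
cases~\eqref{e:ternary} holds. As $P$ and $l-P'$ are disjoint, $\cR$ has
degree at most $s$.

Finally, let $y\in[1,l-1]\stm A$. If $y<2M$, then $y\notin2A$, and if
$y>l-2M$, then $y+l\notin2A$. Otherwise $y\in X$, and neither $y$ nor $y+l$
belongs to $2_\cR A$. Counting the elements of $2_\cR A\seq[0,2l]$ by their
residues modulo $l$, we get
  $$ |2_\cR A|\le3+2(n-2)+(l+1-n-|X|)=l+n-sd. $$
\end{proof}

For Theorem~\ref{t:long} we combine the Ruzsa--Szemer\'edi approach of
Schoen~\cite{s} with the following result.

\begin{theorem}[Jin~\cite{j}]\label{t:jin}
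There exists $\eps_0>0$ with the following property. Let $A$ be a set of $n$
integers, with $n$ sufficiently large, such that $|2A|=3n-3+b$ and
$0\le b\le\eps_0n$. Then $A$ is contained either in an arithmetic progression
with at most $2n-1+2b$ terms, or in a union of two arithmetic progressions
$P_1,P_2$ with the same difference, such that $|P_1|+|P_2|\le n+b$ and the
sets $2P_1$, $P_1+P_2$, $2P_2$ are pairwise disjoint.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t:long}]
Fix $s$ and $\eps$, let $n$ be large, and assume that $S:=2_\cR A$ has fewer
than $3n$ elements. By Lemma~\ref{l:diff} below, $|A-A|=O(n)$. The
Pl\"unnecke--Ruzsa inequality (see~\cite{tv}) then gives $|A+A+A|=O(n)$.

We first show that $X:=2A\stm S$ has $o(n)$ elements. For each $x\in X$ fix a
representation $x=a_x+b_x$ with $a_x,b_x\in A$. By~\eqref{e:cover}, the maps
$x\mapsto a_x$ and $x\mapsto b_x$ are at most $s$-to-one. Hence both are
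injective on some $X'\seq X$ with $|X'|\ge|X|/(2s)$. On disjoint copies of
$A$, $2A$, and $A+A+A$, consider the tripartite graph formed by the triangles
  $$ (u,\ u+a_x,\ u+x),\qquad u\in A,\ x\in X'. $$
These $n|X'|$ triangles are edge-disjoint. Every triangle of the graph has
the form $(u,u+a,u+a+b)$ with $u,a,b\in A$ and $a+b\in X$, so there are at
most $sn^2$ triangles in all. By the triangle removal lemma
(see~\cite{tv}), a graph with $O(n)$ vertices and $o(n^3)$ triangles can be
made triangle-free by deleting $o(n^2)$ edges. Thus $|X|=o(n)$.

Together with~\eqref{e:freiman}, this gives $|2A|=3n-3+b$ with $0\le b=o(n)$.
Since $l\ge(2+\eps)n$, no progression with $2n-1+2b$ terms contains $A$. By
Theorem~\ref{t:jin}, there is a partition $A=A_1\cup A_2$ into nonempty sets
with $2A_1$, $A_1+A_2$, $2A_2$ pairwise disjoint. Let $u_i:=\min A_i$ and
$v_i:=\max A_i$. The three sets
  $$ (u_1+A_1)\cup(v_1+A_1),\quad (u_1+A_2)\cup(v_2+A_1),
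                                      \quad (u_2+A_2)\cup(v_2+A_2) $$
are disjoint, have $3n-3$ elements altogether, and are covered by four
translates $a+A$ with $a\in A$. Now~\eqref{e:cover} gives $|S|\ge3n-3-4s$.
\end{proof}

\section{General results}\label{s:general}

The \emph{period} of a subset $Z$ of an abelian group is the subgroup of all
elements $g$ with $Z+g=Z$. We write $jZ$ for the sum of $j$ copies of $Z$.

\begin{theorem}[Kneser~\cite{k}]\label{t:kneser}
Let $Z_1,\dotsc,Z_j$ be finite, nonempty subsets of an abelian group, and let
$K$ be the period of their sum. Then
  $$ |Z_1+\dotsb+Z_j|\ge|Z_1+K|+\dotsb+|Z_j+K|-(j-1)|K|. $$
\end{theorem}

We need two standard consequences.

\begin{corollary}\label{c:reps}
If $Z$ is a finite subset of an abelian group, then
$|Z\cap(x-Z)|\ge2|Z|-|2Z|$ for every $x\in2Z$.
\end{corollary}

\begin{proof}
Let $K$ be the period of $2Z$. In a $K$-coset meeting $Z\cap(x-Z)$, each of
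$Z$ and $x-Z$ misses at most $|Z+K|-|Z|$ elements. Hence these sets share at
least $|K|-2|Z+K|+2|Z|\ge2|Z|-|2Z|$ elements.
\end{proof}

\begin{corollary}\label{c:growth}
If a set $D\ni0$ generates a finite abelian group $H$, then for each $j\ge1$
either $jD=H$, or $|jD|\ge(j+1)|D|/2$.
\end{corollary}

\begin{proof}
Let $K$ be the period of $jD$. If $D\seq K$, then $jD=H$. Otherwise
$|K|\le|D+K|/2$, and the estimate follows from Theorem~\ref{t:kneser}.
\end{proof}

For a finite set $Z$ and a group element $g$, let
  $$ \lam_Z(g):=|(Z+g)\stm Z|. $$
This function, familiar from the work of Erd\H os and Heilbronn~\cite{eh} and
Olson~\cite{ol}, satisfies $\lam_Z(-g)=\lam_Z(g)$ and
$\lam_Z(g+g')\le\lam_Z(g)+\lam_Z(g')$. For a finite subgroup $H$, put
  $$ \rho(Z,H):=\sum_Q\min\{|Q\cap Z|,\,|Q\stm Z|\}, $$
where $Q$ runs over all $H$-cosets. This is the distance from $Z$ to the
nearest union of $H$-cosets. The next lemma is a variant of the
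Erd\H os--Heilbronn--Olson argument.

\begin{lemma}\label{l:almost}
Suppose that a set $D\ni0$ generates a finite subgroup $H$, and that $Z$ is a
finite set with $\lam_Z(g)\le\lam$ for all $g\in D$, where $\lam>0$. Then
\begin{itemize}
\item[i)]  $\rho(Z,H)\le4\lam|H|/|D|$;
\item[ii)] if $|D|\ge9\lam$, then $\rho(Z,H)<3\lam$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\rho:=\rho(Z,H)$. By Corollary~\ref{c:growth} we have $jD=H$ for
$j=\lfloor2|H|/|D|\rfloor$, so $\lam_Z(g)\le2\lam|H|/|D|$ for all $g\in H$.
The average of $\lam_Z$ over $H$ equals $\sum_Q|Q\cap Z||Q\stm Z|/|H|$, which
is at least $\rho/2$. This proves i).

For ii), in every $H$-coset which is more than half filled by $Z$, replace
$Z$ with its complement. The resulting set $Z'$ has $\rho$ elements, and
$\lam_{Z'}=\lam_Z$ on $H$. Moreover,
  $$ \sum_{g\in H}|Z'\cap(Z'+g)|=\sum_Q|Q\cap Z'|^2
                                            \le\rho\min\{\rho,|H|/2\}. $$
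Suppose that $\rho\ge3\lam$, and let $j:=\lfloor\rho/(3\lam)\rfloor$. Each
$g\in jD$ contributes at least $2\rho/3$ to the sum on the left, whence
$|jD|\le\frac32\min\{\rho,|H|/2\}<|H|$. Corollary~\ref{c:growth} now gives
$(j+1)|D|\le3\rho$, and therefore $|D|<9\lam$.
\end{proof}

Our last tool is a form of Ruzsa's triangle inequality.

\begin{lemma}\label{l:diff}
If finite subsets $A$ and $S$ of an abelian group satisfy~\eqref{e:cover},
then $(|A|-2s)|A-A|\le|S|^2$.
\end{lemma}

\begin{proof}
Given $a,a'\in A$, at least $|A|-2s$ elements $b\in A$ satisfy
$a+b,\,a'+b\in S$. Each of them yields a different representation of $a-a'$
as a difference of two elements of $S$.
\end{proof}

\section{Basic estimates}\label{s:basic}

From now on, $A$, $n$, $l$, $\cR$, and $s$ are as in Theorem~\ref{t:main},
and $S:=2_\cR A$. All implicit constants are absolute.

If $A',A''\seq A$ are nonempty, then $(\min A'+A'')\cup(\max A''+A')$ has
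$|A'|+|A''|-1$ elements. Hence, by~\eqref{e:cover},
\begin{equation}\label{e:path}
  |S\cap(A'+A'')|\ge|A'|+|A''|-1-2s.
\end{equation}

Let $G:=\Z/l\Z$, let $B$ be the image of $A$ in $G$, and let $X$ be the
complement in $G$ of the image of $S$. Write
  $$ k:=|B|=n-1,\qquad c:=l-2k, $$
and for $x\in G$ put
  $$ V_x:=B\cap(x-B),\qquad r(x):=|V_x|. $$
Notice that $x-V_x=V_x$ and $r(x)\ge-c$. From~\eqref{e:cover} we get
\begin{equation}\label{e:thin}
  |(b+B)\cap X|\le s,\quad b\in B.
\end{equation}
Equivalently, every element of $B$ lies in at most $s$ of the sets $V_x$ with
$x\in X$.

\begin{lemma}\label{l:wrap}
We have $|S|\ge l+n-|X|-2s$.
\end{lemma}

\begin{proof}
At least $2n-1-2s$ elements of $A\cup(l+A)$ lie in $S$, and their residues
belong to $B$. In addition, $S$ meets at least $l-|X|-k$ residue classes
outside of $B$.
\end{proof}

The next lemma underlies most of what follows.

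\begin{lemma}\label{l:key}
For any $g,y,z\in G$ we have
  $$ \sum_{x\in X}\lam_{V_x}(g)\le2s\lam_B(g)
       \qquad\text{and}\qquad \lam_B(y-z)\le c+r(y)+r(z). $$
\end{lemma}

\begin{proof}
The sum counts the pairs $(b,b')\in B\times B$ with $b+b'\in X$ such that
$b+g\notin B$ or $b'-g\notin B$. By~\eqref{e:thin}, each of the two
alternatives accounts for at most $s\lam_B(g)$ pairs.

The sets $B-y$ and $B-z$ meet $-B$ in $r(y)$ and $r(z)$ elements,
respectively. Ther union therefore has at most $l-k+r(y)+r(z)$ elements. On
the other hand, the size of this union is $k+\lam_B(y-z)$.
\end{proof}

\begin{lemma}\label{l:log}
The number of elements $x\in X$ with $r(x)\ge\max\{1,c/50\}$ is
$O(s\log(2n/s))$.
\end{lemma}

\begin{proof}
List these elements as $x_1,\dotsc,x_t$, with $r(x_1)\ge\dotsb\ge r(x_t)$. We
may assume that $t\ge10^5s$. Write
  $$ V_i:=V_{x_i},\quad r_i:=r(x_i),\quad g_i:=x_i-x_t,
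                                 \quad \|g\|_i:=\lam_{V_i}(g)/r_i. $$
Each function $\|\cdot\|_i$ is even and subadditive. Lemma~\ref{l:key} gives
$\lam_B(g_j)\le52r_j$ and then, since $r_i\ge r_j$ for $i<j$,
\begin{equation}\label{e:back}
  \sum_{i<j}\|g_j\|_i\le104s,\quad j\in[1,t].
\end{equation}
Furthermore, $V_i-g_i=x_t-V_i$, so that $V_i\cap(V_i-g_i)\seq V_i\cap V_t$
and $\|g_i\|_i\ge1-|V_i\cap V_t|/r_t$. As $\sum_i|V_i\cap V_t|\le sr_t$, at
most $4s$ indices $i$ satisfy $\|g_i\|_i<3/4$. Consequently, the sets
  $$ J:=\{i\le t/2\colon\|g_i\|_i\ge3/4\}
                   \quad\text{and}\quad J':=\{j\colon t/2<j\le t\} $$
satisfy $|J|\ge t/3$ and $|J'|\ge t/2$.

Let $m:=\lfloor|J|/(5000s)\rfloor\ge6$, and choose an $m$-element subset
$I\seq J$ uniformly at random. An index is chosen with probability
$p:=m/|J|\le1/(5000s)$, and two given indices are both chosen with
probability at most $p^2$. By~\eqref{e:back}, the sums
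  $$ \sum_{i,j\in I,\ i<j}\|g_j\|_i
          \qquad\text{and}\qquad \sum_{i\in I,\ j\in J'}\|g_j\|_i $$
have expectations less than $m/48$ and $|J'|/48$, respectively. By Markov's
inequality, we can fix $I$ so that they do not exceed $m/16$ and $|J'|/16$.
There are then subsets $I_0\seq I$ and $J_0\seq J'$, with $|I_0|\ge m/2$ and
$|J_0|\ge t/4$, such that
\begin{equation}\label{e:select}
  \sum_{j\in I_0,\ j>i}\|g_j\|_i\le\frac18\quad(i\in I_0),
  \qquad \|g_j\|_i\le\frac18\quad(i\in I_0,\ j\in J_0).
\end{equation}

Let $i_0:=\min I_0$, and consider the sums
  $$ g_j+\sum_{i\in F}g_i,\qquad j\in J_0,\ F\seq I_0\stm\{i_0\}. $$
These sums are pairwise distinct. Indeed, suppose that two different pairs
$(j,F)$ and $(j',F')$ give the same sum. Then $F\ne F'$. If $i$ is the least
index lying in exactly one of $F$ and $F'$, then~\eqref{e:select} yields
$\|g_i\|_i\le3/8$, contrary to $i\in J$.

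By~\eqref{e:select}, each of our sums $g$ satisfies $\|g\|_{i_0}\le1/4$; that
is, $|V_{i_0}\cap(V_{i_0}+g)|\ge3r_{i_0}/4$. At most $4r_{i_0}/3$ elements
$g\in G$ have this property. Hence $2^{m/2-1}t/4\le4n/3$, which gives
$2^{m/2}\le n/s$. It remains to observe that $t\le3|J|\le15000s(m+1)$.
\end{proof}

\section{The small-deficiency case}\label{s:periodic}

Following~\cite{l4}, we call $\Dfc(B,H):=|B+H|-|B|$ the \emph{deficiency} of
$B$ with respect to a subgroup $H\le G$. As in~\cite{l4}, we control its
effect by counting how often a coset occurs in a fixed list of
representations.

\begin{proposition}\label{p:periodic}
If $c\ge0$, and $\Dfc(B,H)\le|H|-4s-2$ for some proper subgroup $H<G$, then
$|S|\ge3n-6s-6$.
\end{proposition}

\begin{proof}
Let $H$ be maximal among the proper subgroups with this property. Write
$h:=|H|$, $q:=l/h$, and $d:=\Dfc(B,H)$. Let $I$ be the image of $B$ in
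$G/H=\Z/q\Z$, and let $m:=|I|$. Then $k=mh-d$, and $m\ge2$ because $A$ is
normalized.

We claim that $|2I|\ge2m-1$. Suppose not, and let $K/H$ be the period of
$2I$. Kneser's theorem gives $2(|I+K/H|-m)\le|K/H|-2$. Hence $K\ne H$, and
  $$ \Dfc(B,K)=d+h(|I+K/H|-m)\le d+|K|-h\le|K|-4s-2. $$
By maximality, $K=G$. But then $q=|2I|\le2m-2$, and $c=qh-2k\le-2(h-d)<0$,
contrary to the assumption.

For $i\in I$, let $d_i$ be the number of elements of the coset $i$ missing
from $B$. Thus $\sum_id_i=d$, and at least $h-d_i$ elements of $A$ are
congruent to $i$ modulo $q$. Choose $2m-1$ elements of $2I$, and for each of
them fix a representation $i+j$ with $i,j\in I$. By~\eqref{e:path}, at least
$2h-d_i-d_j-1-2s$ elements of $S$ are congruent to $i+j$ modulo $q$. A given
$i\in I$ occurs in at most $m$ of the representations, and it occurs twice in
at most one of them. Therefore
\begin{align*}
  |S| &\ge (2m-1)(2h-1-2s)-(m+1)d \\
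      &=   3k+(m-2)(h-d-4s-2)-3(2s+1) \\
      &\ge 3n-6s-6. \qedhere
\end{align*}
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

Let $C$ be a sufficiently large constant, and suppose for a contradiction
that
  $$ |S|<\min\{l+n-Cs\log(2n/s),\ 3n-Cs\}. $$
Then $k\ge200s$ and $|S|<3k$. Lemma~\ref{l:wrap} gives
\begin{equation}\label{e:Xlarge}
  |X|>Cs\log(2n/s)-2s \qquad\text{and}\qquad |X|>c+(C-4)s.
\end{equation}
We will contradict the second inequality by showing that $|X|\le c+13000s$.

\subsection{Popular and unpopular residues}
If $c<0$, then $r(x)\ge1$ for all $x\in X$, and Lemma~\ref{l:log}
contradicts~\eqref{e:Xlarge}. Thus $c\ge0$, and
Proposition~\ref{p:periodic} shows that
\begin{equation}\label{e:aperiodic}
  \Dfc(B,H)\ge|H|-4s-1\quad\text{for every proper subgroup }H<G.
\end{equation}

Call $x\in X$ \emph{popular} if $r(x)\ge|X|/50$. Let $T$ be the set of the
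remaining elements of $X$, and let $t:=|T|$. Since $c<|X|$,
Lemma~\ref{l:log} applies to the popular elements, and by~\eqref{e:Xlarge}
there are at most $|X|/50$ of them. Hence
\begin{equation}\label{e:params}
  t\ge200s,\qquad c\le1.03t,\qquad r(x)\le0.03t\quad(x\in T),
\end{equation}
whereas $r(x)\ge0.02t$ for popular $x$. By Lemma~\ref{l:key},
\begin{equation}\label{e:periods}
  \lam_B(g)\le1.1t,\quad g\in T-T.
\end{equation}
For $x\in X$, let $\Lambda(x):=t^{-2}\sum_{y,z\in T}\lam_{V_x}(y-z)$.
Applying Lemma~\ref{l:key} once more, we get
\begin{equation}\label{e:Lambda}
  \sum_{x\in X}\Lambda(x)\le2.2st.
\end{equation}
Given $v\in V_x$ and $z\in T$, at most $r(x)$ elements $y\in T$ satisfy
$v+y-z\in V_x$. Thus $\Lambda(x)\ge r(x)(1-r(x)/t)$, and
\eqref{e:params} and~\eqref{e:Lambda} imply
\begin{equation}\label{e:few}
  \sum_{x\in T}r(x)\le3st.
\end{equation}

\subsection{There are few popular residues}

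\begin{claim}\label{m:popular}
We have $|X\stm T|\le12200s$.
\end{claim}

\begin{proof}
By~\eqref{e:Lambda}, at most $2200s$ elements $x\in X$ satisfy
$\Lambda(x)\ge t/1000$. Since $\sum_{x\in X}r(x)\le sk$, it suffices to show
that $r(x)\ge10^{-4}k$ for every popular $x$ with $\Lambda(x)<t/1000$.

Given such an $x$, there exist $z\in T$ and $T'\seq T$ with $|T'|\ge t/2$
such that $\lam_{V_x}(y-z)\le t/500$ for all $y\in T'$. Let $D:=T'-T'$, let
$H$ be the subgroup generated by $D$, and let $h:=|H|$. Then
$h\ge|D|\ge t/2$, and $\lam_{V_x}\le t/250$ on $D$. By
Lemma~\ref{l:almost}~ii),
  $$ \rho(V_x,H)<0.012t<|V_x|. $$
Consequently, some $H$-coset $Q_0$ is more than half filled by $V_x$, and in
fact $|Q_0\cap V_x|>h-0.012t>0.9h$. This is enough if $h\ge k/8000$, so
assume that $h<k/8000$.

Let $I\seq G/H$ be the set of cosets containing at least $0.9h$ elements of
$B$. Both $Q_0$ and $x-Q_0$ belong to $I$, so $x+H\in2I$.
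Lemma~\ref{l:almost}~i) and~\eqref{e:periods} give $\rho(B,H)\le8.8h$. Every
coset $Q\notin I$ satisfies $|Q\cap B|\le9\min\{|Q\cap B|,|Q\stm B|\}$. These
cosets therefore contain fewer than $80h<0.01k$ elements of $B$ altogether,
and so $|I|h>0.99k$.

Applying~\eqref{e:path} to the residue classes of $A$ modulo $l/h$, and using
$h\ge100s$, we get
  $$ 3k>|S|\ge(1.8h-1-2s)|2I|\ge1.75h|2I|. $$
It follows that $|2I|<1.8|I|$. By Corollary~\ref{c:reps}, more than $0.2|I|$
cosets $Q\in I$ satisfy $x-Q\in I$. Each of them contains at least $0.8h$
elements of $V_x$, whence $r(x)>0.16|I|h>0.15k$.
\end{proof}

\subsection{The set $T$ has few differences}

\begin{claim}\label{m:diff}
We have $|T-T|\le28t$.
\end{claim}

\begin{proof}
We may assume that $|T-T|\ge10t$. Let $H$ be the subgroup generated by $T-T$,
and let $h:=|H|\ge10t$. By Lemma~\ref{l:almost}~ii) and~\eqref{e:periods}, we
have $\rho(B,H)<3.3t$. Thus every $H$-coset $Q$ is either \emph{sparse},
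meaning that $|Q\cap B|<3.3t$, or \emph{dense}, meaning that
$|Q\stm B|<3.3t$.

Fix $x\in T$, so that $T\seq x+H$. For an $H$-coset $Q$, write $Q^*:=x-Q$ and
  $$ f(Q):=h-|Q\cap B|-|Q^*\cap B|. $$
Then $f(Q)\ge-|Q\cap V_x|$, and $\sum_Qf(Q)=c$. Hence, by~\eqref{e:params},
the sum of $f$ over any family of cosets lies between $-0.03t$ and $1.06t$.
If $Q$ and $Q^*$ were both sparse or both dense, we would have
$|f(Q)|>h-6.6t\ge3.4t$. So exactly one of them is sparse. In particular,
$H\ne G$, $Q\ne Q^*$, and $f(Q)=f(Q^*)\le0.53t$.

If no sparse coset meets $B$, then $|B+H|=l/2$ and $\Dfc(B,H)=c/2<t$,
contradicting~\eqref{e:aperiodic}. Let therefore $Q$ be a sparse coset with
$B_0:=Q\cap B$ nonempty, and let $E:=Q^*\stm B$. For $b\in B_0$ we have
$T-b\seq Q^*$, and by~\eqref{e:thin} at most $s$ elements of $T-b$ lie in
$B$. It follows that $|E|\ge t-s\ge0.99t$ and
  $$ |B_0|=|E|-f(Q)\ge0.46t. $$

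Given $y,z\in T$, there are at least $0.4t$ elements
$b\in B_0\stm(V_y\cup V_z)$. Each of them represents $y-z$ as the difference
of the elements $y-b$ and $z-b$ of $E$. Since $|E|<3.3t$, we conclude that
$|T-T|\le|E|^2/(0.4t)<28t$.
\end{proof}

\subsection{Averaging over translates}
We now pass to a family of unrestricted sumsets, to which Kneser's theorem
applies. Choose $g\in G$ so that the set $F:=T\cap(B-g)$ has at least $tk/l$
elements, and let $\tau:=|F|$. Since $l=2k+c\le2k+1.03t$, we have
\begin{equation}\label{e:tau}
  \tau\ge\frac14\min\{t,k\}>s.
\end{equation}
For $y\in G$, define
  $$ u(y):=|(y+F)\cap B|,\qquad w(y):=|(y+F)\cap T|. $$
Then $u(g)=w(0)=\tau$, $\sum_yu(y)=\tau k$, and $\sum_yw(y)=\tau t$. If
$b\in B$, then by~\eqref{e:thin} at most $s$ elements $f\in F$ satisfy both
$y+f\in B$ and $y+b+f\in T$. Hence
  $$ u(y)+w(y+b)\le\tau+s,\qquad y\in G,\ b\in B. $$
For each $i\in[s+1,\tau]$, the sets
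  $$ U_i:=\{y\colon u(y)\ge i\}\quad\text{and}\quad
                           W_i:=\{y\colon w(y)\ge\tau+s+1-i\} $$
are therefore nonempty, and $U_i+B$ is disjoint from $W_i$. In particular,
the period of $U_i+B$ is a proper subgroup. Kneser's theorem
and~\eqref{e:aperiodic} give $|U_i+B|\ge|U_i|+k-4s-1$, so that
  $$ |U_i|+|W_i|\le l-k+4s+1. $$

Let $\sigma_u:=\sum_y\min\{u(y),s\}$ and $\sigma_w:=\sum_y\min\{w(y),s\}$.
Then $\sum_i|U_i|=\tau k-\sigma_u$ and $\sum_i|W_i|=\tau t-\sigma_w$. Summing
the last estimate over $i$, we obtain
\begin{equation}\label{e:final}
  \tau(t-c-4s-1)\le\sigma_u+\sigma_w-s(l-k).
\end{equation}

Suppose first that $t\le k$. By~\eqref{e:few},
  $$ \sum_{y\in-B}u(y)=\sum_{f\in F}r(f)\le3st, $$
whence $\sigma_u\le s(l-k)+3st$. Since $w$ is supported on $T-T$,
Claim~\ref{m:diff} gives $\sigma_w\le28st$. The right-hand side
of~\eqref{e:final} is thus at most $31st$.

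Suppose now that $t>k$. We have $|G\stm X|\le l-c=2k$, so
Lemma~\ref{l:diff}, applied to the sets $B$ and $G\stm X$, gives
$|B-B|\le5k$. Since $u$ is supported on $B-B+g$, we get $\sigma_u\le5sk$.
Trivially $\sigma_w\le sl$, and the right-hand side of~\eqref{e:final} is at
most $6sk$.

In both cases, \eqref{e:tau} and~\eqref{e:final} yield $t\le c+129s$. By
Claim~\ref{m:popular} we then have $|X|\le c+13000s$. This
contradicts~\eqref{e:Xlarge} and proves Theorem~\ref{t:main}. \qed

\end{document}
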